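# Maximal duration of nonlinear behavior in the dynamics of ultracold bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long $N$ interacting bosons can follow a chaotic solution of the Gross-Pitaevskii equation when the many-body initial state is chosen freely. For almost every orbit with Lyapunov exponent $\lambda>0$, and for an accuracy $N^{\beta-1}$ with $0<\beta<1$, we prove that the optimal time is $\beta\ln N/\lambda$ to leading order, twice that of a coherent state. No squeezed, entangled or mixed state does better. The obstruction is a two-time uncertainty relation for the condensate depletion, which holds for the exact dynamics and uniformly in the number of modes.

## I. Introduction

A Bose-Einstein condensate gives direct access to the passage from linear quantum dynamics to nonlinear classical dynamics, with the atom number $N$ as the control parameter. When $N\to\infty$ at fixed time, the atoms share a normalized wave function $c(t)$ solving the Gross-Pitaevskii equation (GPE)

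$$i\dot c=(h+V_c)\,c, \tag{1}$$

where $h$ is the one-particle Hamiltonian and $V_c$ is the mean field created by $c$. This equation can be chaotic already for three sites of a tilted lattice [1]. Vermersch and Garreau [2] compared it numerically with the exact evolution of coherent states of up to 500 atoms. They attributed the discrepancy to quantum noise, and conjectured that the two descriptions agree during a "nonlinear characteristic time" growing with $N$, which they left undetermined.

For coherent states one expects a logarithmic Ehrenfest time [3,4], because instabilities of the GPE deplete the condensate exponentially fast [5]. Han and Wu [6] gave heuristic and numerical support for a time $(c_1/\lambda)\ln N$, where $\lambda$ is the Lyapunov exponent and $c_1$ a system-dependent constant. The general rigorous estimates bound the error by $Ce^{kt}/N$, with a rate $k$ that ignores the stability of the orbit [7,8]. Slower growth has been proved around stable stationary condensates [9]. Such estimates do not say when the GPE must fail. Moreover, quantum noise can be reshaped by entangling the atoms, and interference might refocus a state that has started to spread. The time found for coherent states therefore need not be a fundamental limit.

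In the present work we find that limit. Suppose that the GPE may misdescribe $N^\alpha$ atoms initially and $N^\beta$ atoms afterwards, with $0\le\alpha\le\beta<1$ and $\beta>0$. We prove that, for almost every chaotic orbit, the longest duration allowed by *any* many-body state is

$$T_N(\alpha,\beta)=\left[\frac{\alpha+\beta}{2\lambda}+o(1)\right]\ln N, \tag{2}$$

and we exhibit states that attain it.

## II. The model

We consider $N$ bosons in $M$ modes, $2\le M\le\infty$, with

$$H_N=\sum_i h_i+\frac1N\sum_{i<j}V_{ij}. \tag{3}$$

Here $h$ is self-adjoint, and $V$ is bounded, self-adjoint and symmetric under exchange. The mean field is $V_c=\mathrm{Tr}_2[V(1\otimes|c\rangle\langle c|)]$. We set $\hbar=1$ and choose the time unit so that $\|V\|\le1$. The letter $C$ denotes numerical constants, independent of $N$, $M$, $h$, $V$, the orbit and the time.

The tilted three-site model of Ref. [2],

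$$H_{BH}=\sum_{s}\Big[Fsn_s+\frac U2n_s(n_s-1)+\big(J_+a_s^\dagger a_{s+1}n_s+J_-a_s^\dagger a_{s-1}n_s+\mathrm{h.c.}\big)\Big],$$

has the form (3) when $NU$ and $NJ_\pm$ are fixed, as they are there. Infinite lattices and continuous systems with bounded pair potentials are also covered.

Fix a solution $c(t)$ of Eq. (1). For an arbitrary $N$-boson state evolving under $H_N$, let $\gamma(t)$ be the one-body density matrix, of unit trace. We use two measures of disagreement:

$$D(t)=N\big(1-\langle c|\gamma|c\rangle\big),\qquad E(t)=\frac N2\,\mathrm{Tr}\big|\gamma-|c\rangle\langle c|\big| . \tag{4}$$

They satisfy $D\le E\le N$. The depletion $D$ counts the atoms outside $c(t)$. The GPE predicts the mean of every one-body observable of unit norm, such as the position studied in Ref. [2], to within $2E/N$. We define $T_N(\alpha,\beta)$ as the supremum of the times $T$ for which some pure or mixed state satisfies

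$$E(0)\le N^\alpha,\qquad E(t)\le N^\beta\quad\text{for }0\le t\le T. \tag{5}$$

Sensitivity to initial conditions is described by the linearized flow $S(t,s)$. It evolves an infinitesimal perturbation orthogonal to $c(s)$ and retains the component orthogonal to $c(t)$. This real-linear map is symplectic, and $1\le\|S(t,s)\|=\|S(s,t)\|\le e^{|t-s|}$, as Eq. (10) below shows. For $T\ge1$ we set

$$\lambda_T=\frac{\ln\|S(T,0)\|}{T},\qquad G=\sup_{s,t\in[0,T]}\|S(t,s)\|\,e^{-\lambda_T|t-s|},\qquad L=GT^2 . \tag{6}$$

The factor $G\ge1$ measures how uneven the stretching is. We call the orbit *tempered*, with Lyapunov exponent $\lambda$, if

$$\lambda_T\to\lambda\quad\text{and}\quad\ln G=o(T)\qquad(T\to\infty). \tag{7}$$

**Lemma 1.** *Almost every orbit is tempered, for any invariant probability measure of the GPE on normalized wave functions modulo phase.*

For finite $M$ this applies to the Liouville measure. Neither ergodicity nor uniform hyperbolicity is needed, so mixed phase spaces like that of Ref. [2] are included.

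*Proof.* The function $f(s,t)=\ln\|S(t,s)\|$, $s\le t$, is subadditive and lies between $0$ and $t-s$. By Kingman's theorem [10], $\lambda_T$ converges almost everywhere to some $\lambda$. For each integer $\ell\ge1$, Birkhoff's theorem gives, almost everywhere,

$$\sum_{k<n}f(k\ell,k\ell+\ell)=n\ell\Lambda_\ell+o(n).$$

Subadditivity implies $\Lambda_\ell\ge\lambda$. The mean of $\Lambda_\ell$ equals that of $\lambda_\ell$, which tends to that of $\lambda$. Hence $\inf_\ell\Lambda_\ell=\lambda$ almost everywhere. Cutting $[s,t]\subset[0,T]$ into complete blocks and two short remainders gives $f(s,t)\le\Lambda_\ell(t-s)+o(T)$, uniformly in $s$ and $t$. Thus $\limsup T^{-1}\ln G\le\Lambda_\ell-\lambda$ for every $\ell$. ∎

## III. Analytical approach

We first move to the frame of the condensate, by applying to each atom the inverse of the one-body propagator of $h+V_{c(t)}$. The condensate becomes a fixed mode, labeled $0$, and $h$ disappears. Let $V_{jk,lm}$ be the matrix elements of the rotated interaction, which depends on time but keeps its norm. The new Hamiltonian is this interaction minus the one-body operator with elements $V_{j0,l0}$.

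Following Refs. [11,12], we label Fock states by the occupations of the modes $j\ge1$ only. This identifies the $N$-boson space with the part $\hat n\le N$ of their Fock space $\mathbb F$, where $\hat n=\sum_{j\ge1}a_j^\dagger a_j$. The operator $a_j^\dagger a_0$ becomes $a_j^\dagger\sqrt{N-\hat n}$, and $D=\langle\hat n\rangle$. Sorting terms by their number of nonzero indices gives, up to a c-number, $H=H_2+R$ with

$$H_2=\sum A_{jk}a_j^\dagger a_k+\frac12\sum\big(B_{jk}a_j^\dagger a_k^\dagger+\mathrm{h.c.}\big), \tag{8}$$

$$\begin{aligned}R={}&\frac1{\sqrt N}\Big\{\Big[\sum V_{jk,l0}\,a_j^\dagger a_k^\dagger a_l-\sum V_{j0,00}\,a_j^\dagger(\hat n+1)\Big]\sqrt{1-x}+\mathrm{h.c.}\Big\}\\&+\frac1{2N}\Big\{\sum V_{jk,lm}\,a_j^\dagger a_k^\dagger a_la_m+V_{00,00}\,\hat n(\hat n+1)-2\sum(V_{j0,k0}+A_{jk})\,a_j^\dagger a_k\hat n\Big\}\\&+\frac12\Big\{\sum B_{jk}a_j^\dagger a_k^\dagger\,(y-1)+\mathrm{h.c.}\Big\}.\end{aligned} \tag{9}$$

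All sums run over nonzero indices, $A_{jk}=V_{j0,0k}$, $B_{jk}=V_{jk,00}$, $x=\hat n/N$ and $y=\sqrt{(1-x)(1-x-1/N)}$. The matrix $A$ is Hermitian with $\|A\|\le1$, and $B$ is symmetric with Hilbert-Schmidt norm $\|B\|_{HS}\le1$.

In the same frame, the linearization of Eq. (1) reads

$$i\dot\xi=A\xi+B\bar\xi . \tag{10}$$

Write $S(t,s)\xi=u\xi+v\bar\xi$, so that $\|u\|\le\|S\|$. We have $i\dot v=Av+B\bar u$ and $v(s,s)=0$. Since $A$ is Hermitian, it follows that for $s,t\in[0,T]$

$$\|u\|\le Ge^{\lambda_T|t-s|},\qquad\|v\|_{HS}\le GTe^{\lambda_T|t-s|}. \tag{11}$$

The Bogoliubov approximation, which drops $R$, is not sufficient here. The cubic term has size $\hat n^{3/2}/\sqrt N$ and becomes large once $\hat n\gg N^{1/3}$. We therefore keep the full nonlinearity, and switch it off only at very large $\hat n$. Localization in $\hat n$ is a standard device [11,13]. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $16\le K\le N/8$ define

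$$\tilde R=\chi(\hat n/K)\,R\,\chi(\hat n/K),\qquad\tilde H=H_2+\tilde R,\qquad\epsilon=\sqrt{K/N}. \tag{12}$$

The operator $\tilde H$ acts on all of $\mathbb F$. It changes $\hat n$ by at most $2$ and has norm at most $C(n+1)$ on the sector $\hat n=n$. Its unitary propagator therefore preserves the space $\mathcal D$ of vectors for which all moments of $\hat n$ are finite, by Gronwall's inequality (see Ref. [12] for its construction). Identities between unbounded operators are understood on $\mathcal D$.

**Lemma 2.** *Let $\psi(t)$ and $\tilde\psi(t)$ evolve under $H$ and $\tilde H$ and coincide at $t_0$. For $t_0,t\in[0,T]$,*

$$\|\psi(t)-\tilde\psi(t)\|\le CT\sqrt{n_{\max}/K}, \tag{13}$$

*where $n_{\max}$ is the maximum of $\langle\hat n\rangle$ between $t_0$ and $t$ along either one of the two solutions.*

*Proof.* Let $\chi_1=\chi(4\hat n/K)$. Since $K/2+2\le K$, we have $H\chi_1=\tilde H\chi_1$ and $\chi_1H=\chi_1\tilde H$. The commutator $[\chi_1,\tilde H]$ acts only on sectors with $K/8\le\hat n\le K$. There $\tilde H$ is $O(K)$, while $\chi_1$ changes by $O(1/K)$ between coupled sectors. By Markov's inequality, for any normalized $\phi$,

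$$\|[\chi_1,\tilde H]\phi\|+\|(1-\chi_1)\phi\|\le C\sqrt{\langle\hat n\rangle_\phi/K}.$$

Moreover,

$$(i\partial_t-\tilde H)\chi_1\psi=[\chi_1,\tilde H]\psi,\qquad(i\partial_t-H)\chi_1\tilde\psi=[\chi_1,\tilde H]\tilde\psi .$$

Integrating either equation and removing $\chi_1$ at both ends proves the claim. ∎

The operator $\tilde R$ may be large, but we now show that the force it exerts has a small Lipschitz constant. We regard $a=(a_j)$ as a column, that is, as an operator from $\mathbb F$ to $\ell^2\otimes\mathbb F$, with $a^\dagger a=\hat n$. A column $Y$ has norm $\|Y\|=\|\sum_jY_j^\dagger Y_j\|^{1/2}$, and we write $Y(f)=\sum_j\bar f_jY_j$. The nonlinear force is the column $\mathcal F=i[\tilde R,a]$.

**Lemma 3.** *The column $\mathcal F$ is bounded. For normalized $\phi$ and $f$,*

$$\|\mathcal F\phi\|+\|\mathcal F(f)^\dagger\phi\|\le C\epsilon\,\langle\hat n+1\rangle_\phi^{1/2},\qquad|\langle\mathcal F(f)\rangle_\phi|\le\frac{C\langle\hat n+1\rangle_\phi}{\sqrt N}. \tag{14}$$

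*If $W$ is a unitary mapping $\mathcal D$ onto itself and $\Delta=W^\dagger aW-a$ is bounded, then*

$$\|W^\dagger\mathcal FW-\mathcal F\|\le C\epsilon\|\Delta\|. \tag{15}$$

*Proof.* Call a *term of degree $d$* an operator $P\varphi(\hat n/K)$ of the following kind:

- $P=\sum\kappa_{j_1\dots j_r,l_1\dots l_p}\,a_{j_1}^\dagger\cdots a_{j_r}^\dagger a_{l_1}\cdots a_{l_p}$, where $r+p=d$ and the matrix $\kappa$ has operator norm at most $C$. If $\kappa$ carries one additional free output index, the term is a column.
- $\varphi$ is smooth and supported in $[-3,3]$. It and each of its derivatives are bounded by numerical constants.

On the sector $\hat n=n$, such a term has norm at most $C(n+1)^{d/2}$.

In Eq. (9), insert the identity

$$y-1=-\frac1N\,\frac{\hat n(2-x)+1-x}{1+y}.$$

Put the explicit factors $\hat n$ in normal order, which only tensors the matrices $\kappa$ with identities, and move the remaining functions of $\hat n$ to the right. These are smooth on the support of the cutoff because $K\le N/8$. Thus $\tilde R$ is a sum of a fixed number of contributions, each equal to $N^{1-q/2}$ times a term of degree at most $q$, with $q=3$ or $4$. Next,

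$$[a,P\varphi(\hat n/K)]=[a,P]\,\varphi(\hat n/K)+K^{-1}Pa\,\varphi_1(\hat n/K),$$

where $\varphi_1(\zeta)=K[\varphi(\zeta)-\varphi(\zeta-1/K)]$. Consequently $\mathcal F$ is a sum of a fixed number of columns

$$N^{1-q/2}\big(Q_-+K^{-1}Q_+\big), \tag{16}$$

where $Q_\pm$ is a term of degree at most $q\pm1$. Each column (16) shifts $\hat n$ by a fixed amount and vanishes for $\hat n>3K$. On the sector $\hat n=n\le3K$ its norm is at most $C(n+1)/\sqrt N\le C\epsilon\sqrt{n+1}$. This proves boundedness and Eq. (14).

For Eq. (15), let a prime denote conjugation by $W$, and set $\rho=(1+\hat n/K)^{-1}$ and $b=a\rho$. Then $\|b\|\le\sqrt K/2$ and $\|a\rho a^\dagger\|\le K$. From $\hat n'-\hat n=a'^\dagger\Delta+\Delta^\dagger a$ and the resolvent identity we get

$$\rho'-\rho=-K^{-1}\big(b'^\dagger\Delta\rho+\rho'\Delta^\dagger b\big),$$

$$b'-b=\Delta\rho-K^{-1}\big(a'\rho'a'^\dagger\Delta\rho+b'\Delta^\dagger b\big).$$

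Hence $\|\rho'-\rho\|\le K^{-1/2}\|\Delta\|$ and $\|b'-b\|\le3\|\Delta\|$.

In any term we may replace each $a$ by $b$ and each $a^\dagger$ by $b^\dagger$, provided we multiply $\varphi$ by a polynomial with bounded coefficients. The resulting function of $\hat n$ can be written $g(\rho)$, with $g$ smooth, compactly supported and obeying uniform derivative bounds. Writing $g(\rho)=\int\hat g(k)e^{ik\rho}dk$ gives

$$\|g(\rho')-g(\rho)\|\le\|\rho'-\rho\|\int|k\hat g(k)|\,dk\le CK^{-1/2}\|\Delta\|.$$

Changing one factor at a time, we see that conjugation by $W$ changes a term of degree $d$ by at most $CK^{(d-1)/2}\|\Delta\|$. The column (16) therefore changes by at most $C\epsilon^{q-2}\|\Delta\|\le C\epsilon\|\Delta\|$. ∎

Finally, let $S$ act on columns by $(SY)_j=\sum_k(u_{jk}Y_k+v_{jk}Y_k^\dagger)$. The Heisenberg equation of $H_2$ is Eq. (10). In the Heisenberg picture of $\tilde H$ with origin $t_0$, we thus have the exact equation

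$$a(t)=S(t,t_0)\,a+\int_{t_0}^tS(t,s)\,\mathcal F(s)\,ds . \tag{17}$$

Estimating $v$ row by row and using Eq. (11) gives

$$\|(S(t,s)Y)\phi\|\le GTe^{\lambda_T|t-s|}\Big(\|Y\phi\|+\sup_{|f|=1}\|Y(f)^\dagger\phi\|\Big). \tag{18}$$

## IV. Duration of quasiclassical chaos

We first prove two estimates that hold at finite $N$, for every orbit and every $T\ge1$. The first shows that the depletion cannot be small at both ends of an unstable stretch of orbit.

**Theorem 1 (two-time uncertainty relation).** *For any $N$-boson state evolving under $H_N$, let $D_*=1+\max_{[0,T]}D$ and $\sigma=L^2(D_*/N)^{1/4}$. Then*

$$\sqrt{\big(2D(0)+1\big)\big(2D(T)+1\big)}\ \ge\ \tfrac12\big(1-C\sqrt\sigma\big)\,\|S(T,0)\| . \tag{19}$$

*Proof.* We may assume that $\sigma$ is smaller than a numerical constant, since otherwise the right side can be made negative by enlarging $C$. We may also take the state $\psi$ to be pure, since a purifying ancilla affects none of the estimates. Choose $K=\sqrt{ND_*}$, which lies in $[16,N/8]$ when $\sigma\le1/4$. Then $\epsilon=\sqrt{D_*/K}=\sigma/L^2$. We abbreviate $S=S(T,0)$.

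The idea is to displace the initial state slightly, and to show that the displacement is amplified as in the GPE whatever the state. Let $W=\exp[a(z)^\dagger-a(z)]$, so that $W^\dagger aW=a+z$. Put $\Delta(t)=W^\dagger a(t)W-a(t)$, with $t_0=0$. By Eq. (17),

$$\Delta(t)=S(t,0)z+\int_0^tS(t,s)\big[W^\dagger\mathcal F(s)W-\mathcal F(s)\big]ds . \tag{20}$$

Since $\mathcal F$ is bounded, so is $\Delta(t)$. We can therefore apply Eq. (15), conjugated by the propagator. Together with Eq. (18) it gives

$$\|\Delta(t)\|\le Ge^{\lambda_Tt}|z|+CGT\epsilon\int_0^te^{\lambda_T(t-s)}\|\Delta(s)\|\,ds .$$

As $GT^2\epsilon\le1$, Gronwall's inequality yields $\|\Delta(t)\|\le CGe^{\lambda_Tt}|z|$. We insert this in Eq. (20) and use $e^{\lambda_TT}=\|S\|$ to obtain

$$\|\Delta(T)-Sz\|\le CG^2T^2\epsilon\,\|S\|\,|z|\le C\sigma\|S\|\,|z| . \tag{21}$$

Choose the direction and the length of $z$ so that

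$$|Sz|\ge(1-\sigma)\|S\|\,|z|,\qquad\sqrt2\,|z|\sqrt{2D(0)+1}=\sqrt\sigma . \tag{22}$$

Let $\tilde{\mathcal U}$ be the propagator of $\tilde H$ from $0$ to $T$, and set $\phi=\tilde{\mathcal U}^\dagger\psi(T)$. Lemma 2 gives $\|\phi-\psi(0)\|\le CT\epsilon\le C\sigma$.

Every quadrature $X=[a(f)+a(f)^\dagger]/\sqrt2$ with $|f|=1$ obeys $X^2\le2\hat n+1$, and the generator of $W$ is $\sqrt2|z|$ times such a quadrature. Hence $\|(W-1)\psi(0)\|\le\sqrt\sigma$, and

$$w:=\|(W-1)\phi\|=\|(W^\dagger-1)\phi\|\le\sqrt\sigma+C\sigma . \tag{23}$$

Now take $X$ along $f=Sz/|Sz|$, and set $X_T=\tilde{\mathcal U}^\dagger X\tilde{\mathcal U}$. By Eq. (21), $W^\dagger X_TW-X_T$ equals $\sqrt2|Sz|$ up to an operator of norm at most $C\sigma\|S\||z|$. Multiplying by $W$ and using $|\langle W\rangle_\phi|\ge1-w$, we find

$$\big|\langle[X_T,W]\rangle_\phi\big|\ge\sqrt2\,|z|\,\|S\|\,(1-C\sqrt\sigma).$$

On the other hand $[X_T,W]=[X_T,W-1]$, so the Cauchy-Schwarz inequality gives

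$$\big|\langle[X_T,W]\rangle_\phi\big|\le2w\,\|X\psi(T)\|\le2w\sqrt{2D(T)+1}.$$

Combining these two bounds with Eqs. (22) and (23) proves Eq. (19). ∎

Equation (21) holds in operator norm, which is why no choice of state, and hence no interference effect, can evade the conclusion. Equation (19) does allow the depletion to be shared between the two ends of the interval. To share it, we use states that become coherent at an intermediate time $t_*$:

$$|\Psi(0)\rangle=e^{iH_Nt_*}\,|c(t_*)\rangle^{\otimes N}. \tag{24}$$

**Theorem 2.** *For the state (24) and $t,t_*\in[0,T]$,*

$$E(t)\le CL^4\,e^{2\lambda_T|t-t_*|}. \tag{25}$$

*Proof.* Take $K=N/(8L^2)$. If $K<16$, the claim follows from $E\le N$. Otherwise the truncation is admissible and $L\epsilon\le1$. Let $t_0=t_*$, at which time $\psi$ and $\tilde\psi$ equal the vacuum $\Omega$ of $\mathbb F$. Write $\eta(t)=e^{\lambda_T|t-t_*|}$ and

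$$\nu(t)=\langle\hat n+1\rangle_{\tilde\psi(t)}^{1/2}\le1+\|a(t)\Omega\|.$$

Equations (14), (17) and (18) give

$$\nu(t)\le2GT\eta(t)+CGT\epsilon\,\Big|\int_{t_*}^te^{\lambda_T|t-s|}\nu(s)\,ds\Big| .$$

Gronwall's inequality yields $\nu\le CGT\eta$. By Lemma 2,

$$\delta:=\|\psi(t)-\tilde\psi(t)\|\le CL^2\eta/\sqrt N .$$

Comparing $\psi$ with the projection of $\tilde\psi$ on $\hat n\le N$, we obtain

$$\sqrt D\le\nu+\sqrt N\delta\le CL^2\eta . \tag{26}$$

It remains to pass from $D$ to $E$. Split $\gamma-|c\rangle\langle c|$ into blocks along $c$ and its orthogonal complement. Each diagonal block has trace norm $D/N$, and the off-diagonal elements are $N^{-1}\langle\sqrt{N-\hat n}\,a_j\rangle_\psi$. Since $0\le\sqrt N-\sqrt{N-\hat n}\le\sqrt{\hat n}$,

$$E\le2D+\sqrt N\,|\langle a\rangle_\psi| . \tag{27}$$

The vacuum expectation of Eq. (17) and the second bound in Eq. (14) give

$$|\langle a\rangle_{\tilde\psi}|\le\frac{CG}{\sqrt N}\Big|\int_{t_*}^te^{\lambda_T|t-s|}\nu(s)^2ds\Big|\le\frac{CL^3\eta^2}{\sqrt N}.$$

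Finally, $|\langle a\rangle_\psi-\langle a\rangle_{\tilde\psi}|\le\delta(\sqrt D+\nu)\le CL^4\eta^2/\sqrt N$. Inserting these bounds in Eq. (27) proves Eq. (25). ∎

On tempered orbits the two theorems match, which gives the main result.

**Theorem 3.** *Let $0\le\alpha\le\beta<1$ with $\beta>0$. For every tempered orbit, and hence for almost every orbit,*

$$\lim_{N\to\infty}\frac{T_N(\alpha,\beta)}{\ln N}=\frac{\alpha+\beta}{2\lambda}, \tag{28}$$

*where the limit is infinite if $\lambda=0$. The states (24) attain this value, and for $\alpha=0$ the coherent state $|c(0)\rangle^{\otimes N}$ does. The same holds with $D$ in place of $E$ in Eq. (5).*

*Proof.* Since $D\le E$, it suffices to prove the upper bound for $D$ and the lower bound for $E$. Put $T=\tau\ln N$ with $\tau>0$ fixed. By Eq. (7), $L=N^{o(1)}$ and $\|S(T,0)\|=N^{\lambda\tau+o(1)}$.

Suppose that for infinitely many $N$ some state has $D(0)\le N^\alpha$ and $D\le N^\beta$ on $[0,T]$. Then $\sigma\le N^{(\beta-1)/4+o(1)}\to0$. Theorem 1 gives $N^{\lambda\tau+o(1)}\le CN^{(\alpha+\beta)/2}$, so $2\lambda\tau\le\alpha+\beta$.

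Conversely, let $2\lambda\tau<\alpha+\beta$, and take the state (24) with $t_*=\alpha T/(\alpha+\beta)$. Set $\theta=2\lambda\tau/(\alpha+\beta)<1$. Since $t_*\le T-t_*$, Theorem 2 gives $E(0)\le N^{\theta\alpha+o(1)}$ and $E\le N^{\theta\beta+o(1)}$ on $[0,T]$. If $\alpha=0$, then $t_*=0$ and $E(0)=0$. In all cases Eq. (5) holds for large $N$. ∎

At accuracy $E/N\le N^{\beta-1}$, the coherent state ($\alpha=0$) and the best state ($\alpha=\beta$) therefore follow the orbit for

$$T_{\rm coh}\sim\frac{\beta\ln N}{2\lambda},\qquad T_{\rm opt}\sim\frac{\beta\ln N}{\lambda}. \tag{29}$$

The accuracy may tend to zero as an arbitrarily small power of $N$. It may even decay logarithmically when $\|S(t,s)\|$ stays within constant factors of $e^{\lambda|t-s|}$. In that case $G$ is bounded, so $E/N\le(\ln N)^{-p}$ with $p>16$ gives $\sigma\to0$ for $T=O(\ln N)$. Theorems 1 and 2 then yield $T_{\rm coh}=\ln N/(2\lambda)$ and $T_{\rm opt}=\ln N/\lambda$, both up to $O(\ln\ln N)$.

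Some decay of the accuracy is necessary in a statement covering all tempered orbits. In a two-site system beyond the symmetry-breaking threshold, the energy level of the unstable stationary state is a figure eight, whose only invariant probability measure sits at the saddle. Eigenstates approaching this energy thus concentrate at the saddle as $N\to\infty$, as in Ref. [14], and follow it forever at any fixed accuracy.

## V. Conclusion

We have determined the nonlinear characteristic time conjectured in Ref. [2], and its maximum over all many-body states. Entanglement can double this time and cannot do more. Equivalently, it reduces the number of atoms needed for a given duration, at given $\beta$, from $e^{2\lambda T/\beta}$ to $e^{\lambda T/\beta}$ to leading exponential order. The bound comes from an uncertainty relation, which makes precise the role given to quantum noise in Ref. [2].

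Several ideas used here have antecedents. The rate $2\lambda$ in Eq. (25) is that of Bogoliubov theory [5]. The case $\alpha=0$ has the form proposed by Han and Wu [6], who fitted $c_1\approx0.6$ for $N\le80$ using a fixed purity threshold. With our criterion the constant is $\beta/2$ for every system. Rigorous propagation of one-body wave packets over logarithmic times is treated in Ref. [15] and, in a normally hyperbolic setting, in Ref. [16]. That packets elongated along the stable manifold stay classical longest is a familiar heuristic in mesoscopic physics [17]. Evolving a coherent state both backwards and forwards, as in Eq. (24), underlies constructions of scarred states on periodic orbits [18,19]. Theorem 1 is related to the non-concentration and dispersion estimates known for closed hyperbolic orbits [20] and Anosov flows [21], and its Gronwall step adapts the commutator estimates of Refs. [7,22]. To our knowledge, the relation (19) for the exact dynamics and the sharp law (28) over all states and almost all orbits are new.

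Our results are limited to bounded interactions. They do not show that the orbits with $\lambda>0$ have positive measure in the tilted lattice, for which the evidence remains numerical [1,2]. At an accuracy independent of $N$, they give $\ln N/(2\lambda)$ and $\ln N/\lambda$ only as asymptotic lower bounds. Whether states that briefly leave a typical chaotic orbit and return to it can do better at fixed accuracy is an open question.
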